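# Stationary solutions of Lévy-driven delay equations: a short proof without the Skorokhod topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß, Riedle and van Gaans proved that a delay equation with stable linear drift, bounded Lipschitz noise coefficient and Lévy noise with a logarithmic moment has a stationary distribution. We give a short proof of the full theorem. It rests on one estimate: the solution is Hölder continuous as a function of the clock $t+\sum_{s\le t}(\Delta L(s))^2$. The increments of this clock are stationary, so Dini's theorem shows that a Banach limit of the laws of the segments is countably additive. The proof needs no Skorokhod tightness criterion, no Feller property in the Skorokhod topology, and no stochastic variation-of-constants formula.

## 1. The theorem

Fix $\alpha>0$. Let $D$ be the space of real càdlàg functions on $[-\alpha,0]$, with the **supremum norm** $\|\cdot\|$. Measurability on $D$ always refers to the $\sigma$-field $\mathcal D$ generated by the evaluations. This is also the Borel $\sigma$-field of the Skorokhod topology [2, §12]. The segment of a path $x$ at time $t$ is $x_t(u)=x(t+u)$, $u\in[-\alpha,0]$.

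Let $\mu$ be a finite signed measure on $[-\alpha,0]$ with total variation $\kappa$, and write $\mu(\varphi)=\int\varphi\,d\mu$. Let $L$ be a Lévy process with triplet $(b,\sigma^2,\nu)$, relative to a filtration satisfying the usual conditions. We consider

$$
dX(t)=\mu(X_t)\,dt+F(X)(t-)\,dL(t),\qquad F(x)(t)=f(x_t), \tag{1}
$$

and put $P_tg(\varphi)=\mathbb E\,g(X_t)$ for the solution with $X_0=\varphi$.

**Theorem.** *Assume that*

* **(a)** $\sup\{\operatorname{Re}\lambda:\ \lambda\in\mathbb C,\ \lambda=\int e^{\lambda u}\mu(du)\}<0$;
* **(b)** $\int_{|x|>1}\log|x|\,\nu(dx)<\infty$;
* **(c)** *$f:D\to\mathbb R$ is bounded, measurable and Lipschitz, and $t\mapsto f(x_t)$ is càdlàg for every càdlàg $x$.*

*Then there is a probability measure $\pi$ on $(D,\mathcal D)$ with $\pi P_t=\pi$ for all $t\ge0$.*

This contains the main theorem of Reiß, Riedle and van Gaans [13, Theorem 4.5]. They assume in addition that $F$ is continuous for the Skorokhod topology, which implies that $f$ is measurable.

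### Previous results

Gushchin and Küchler [7] treated constant $f$ and showed that (b) is already necessary there.

The general theorem is due to [13]. Its proof is a Krylov–Bogoliubov argument in the Skorokhod topology, with three substantial ingredients:

1. a stochastic variation-of-constants formula, proved in a separate paper [14];
2. the Feller property after time $\alpha$, proved with sliceable semimartingales;
3. tightness of the segments, proved with semimartingale characteristics and the criteria of Jacod and Shiryaev.

Stojkovic and van Gaans [15] extended the theorem to bounded, locally Lipschitz coefficients, using a variation-of-constants formula and a stability theorem.

The most recent general treatment I know is that of van den Bosch, van Gaans and Verduyn Lunel [3], applied in [4]. It allows nonlinear drifts and again proceeds through tightness of segments. It gives separate tightness proofs for Brownian, square-integrable and integrable Lévy noise, the last by characteristics. These classes do not include all the noises allowed by (b).

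### What is new

The contribution is the proof, which uses none of the three ingredients above.

In the supremum norm, continuous dependence on the initial segment is the usual Gronwall estimate. The obstacle to working in this norm is that the laws of the segments are in general not tight, because the jump times vary. We show that, with high probability, the solution started at zero satisfies

$$X_t=y\circ a^t,$$

where $y$ lies in a fixed Arzelà–Ascoli compact set and the law of the clock $a^t$ does not depend on $t$. This is enough for the averaging argument. The same estimate (Lemma 1) gives both this representation and the long-time bound.

Section 4 records three by-products: the tightness theorem of [13], the locally Lipschitz case, and an equation covered by the Theorem that is not Skorokhod–Feller at any positive time.

The proof draws on older ideas. Averaging along one solution is due to Krylov and Bogoliubov. Holding the noise fixed in order to use the uniform topology appears in the work of Jacod and Mémin on weak solutions [9]. Random compact sets are standard in random dynamical systems [5], and compactness through a time change appears in Kurtz [10].

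## 2. Standard facts

We use the theorems of Gronwall, Arzelà–Ascoli and Dini. We also use the Burkholder–Davis–Gundy (BDG) inequality $\mathbb E\sup_{s\le t}|M(s)|^p\le C_p\,\mathbb E\big([M](t)^{p/2}\big)$ for local martingales with $M(0)=0$ and $p=2,4$. The remaining background is as follows.

**The semigroup.** Equation (1) has a unique solution for each $\mathcal F_0$-measurable initial segment. It is the limit of the Picard iterates, locally uniformly in probability [12, Theorems V.7 and V.8].

The $P_t$ are Markov kernels with $P_{s+t}=P_sP_t$, for the usual reason. The solution is built from Riemann sums by limits in probability, and such limits can be taken jointly measurably in a parameter [12, Theorem IV.62]. So $X=S(X_0,L)$ almost surely for a single measurable map $S$. This holds first for deterministic $X_0$, and then by Fubini for $X_0$ independent of $L$. Uniqueness gives $X(s+\cdot)=S(X_s,L(s+\cdot)-L(s))$, and these two arguments are independent.

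**The deterministic equation.** Suppose $x$ is càdlàg and $x(t)=x(0)+\int_0^t\mu(x_s)\,ds+z(t)$. Gronwall's lemma gives

$$
\sup_{[-\alpha,t]}|x|\le e^{\kappa t}\Big(\|x_0\|+\sup_{[0,t]}|z|\Big). \tag{2}
$$

Under (a) there are $c,\beta>0$ such that $\|x_t\|\le ce^{-\beta t}\|x_0\|$ whenever $z=0$ and $x_0$ is continuous [8, §7.6]. By (2) this extends to all $x_0\in D$ with a larger $c$, because $x_\alpha$ is continuous when $z=0$.

Fix $T\ge\alpha$ with $ce^{-\beta T}\le\frac12$. For general $z$, subtract from $x$ the unforced solution with the same initial segment and apply (2) to the difference. This gives

$$
\|x_T\|\le\tfrac12\|x_0\|+e^{\kappa T}\sup_{[0,T]}|z|. \tag{3}
$$

**Banach limits** [1, Ch. II, §3]. There is a positive, translation-invariant linear functional $\operatorname{LIM}$ on the bounded functions on $[0,\infty)$ with $\operatorname{LIM}1=1$.

**The Daniell–Stone theorem** [6, §4.5]. Let $\mathcal C$ be a vector lattice of bounded functions containing the constants, and let $\Lambda$ be a positive linear functional on it with $\Lambda1=1$. Suppose $\Lambda g_j\to0$ whenever $g_j\downarrow0$ pointwise. Then $\Lambda$ is integration against a unique probability measure on $\sigma(\mathcal C)$.

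## 3. Proof of the Theorem

Define a clock and a modulus by

$$
A(t)=t+\sum_{s\le t}(\Delta L(s))^2,\qquad w(a)=a^{1/8}+a .
$$

Then $A$ is an increasing Lévy process, and $w$ is increasing and subadditive.

For $r>0$, let $L^r$ be $L$ with its jumps of modulus greater than $r$ removed. By the Lévy–Itô decomposition, $L^r(t)=b_rt+M^r(t)$, where $M^r$ is a martingale with $\mathbb E[M^r](t)=q_rt$, and

$$
b_r=b+\int x\,(1_{|x|\le r}-1_{|x|\le1})\,\nu(dx),\qquad q_r=\sigma^2+\int_{|x|\le r}x^2\,\nu(dx).
$$

Since $\int(1\wedge x^2)\,\nu(dx)<\infty$, there is a constant $C$ independent of $r$ with

$$
|b_r|\le C(r+r^{-1}),\qquad q_r\le C(1+r^2). \tag{4}
$$

**Lemma 1 (the clock estimate).** *Let $H$ be bounded and predictable, and let $Z=\int_0^\cdot H\,dL$. There are random variables $\zeta(s)\ge0$ with $\sup_{s\ge0}\mathbb E\,\zeta(s)^4<\infty$ such that, for each $s$, almost surely*

$$
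|Z(v)-Z(u)|\le\zeta(s)\,w\big(A(v)-A(u)\big)\qquad\text{for all } s\le u\le v\le s+T .
$$

*Proof.* The constants below depend only on $T$, the bound on $H$ and the law of $L$, so we may take $s=0$.

For $r>0$ put $h=\min(T,r^2)$ and $Z^r=\int_0^\cdot H\,dL^r$. By (4), $h|b_r|\le Cr$ and $hq_r\le Cr^2$. The increment of $[M^r]$ over an interval of length $2h$ has mean $2hq_r$ and variance $2h\int_{|x|\le r}x^4\,\nu(dx)\le2hr^2q_r$. Its second moment is therefore at most $Cr^4$. By BDG, each supremum in

$$
\eta_r=\max_{0\le i<T/h}\ \sup_{ih\le v\le(i+2)h}|Z^r(v)-Z^r(ih)|
$$

has fourth moment at most $Cr^4$. There are at most $1+T/r^2$ of them, so $\mathbb E\,\eta_r^4\le C(r^2+r^4)$.

Now let $r$ range over $\{2^k:k\in\mathbb Z\}$ and set $\zeta=8\sup_r\eta_r/w(r^2)$. Then

$$
\mathbb E\,\zeta^4\le C\sum_r\frac{r^2+r^4}{r+r^8}<\infty .
$$

Given $0\le u<v\le T$, put $a=A(v)-A(u)$ and choose such an $r$ with $a\le r^2<4a$. By the definition of $A$, we have $v-u\le h$, and $L$ has no jump of modulus greater than $r$ in $(u,v]$. Hence

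$$
|Z(v)-Z(u)|=|Z^r(v)-Z^r(u)|\le2\eta_r\le\tfrac14\zeta\,w(4a)\le\zeta\,w(a).\qquad\square
$$

From now on, $X$ is the solution with $X_0=0$, and $\zeta(s)$ is given by Lemma 1 for $H(t)=F(X)(t-)$.

**Lemma 2.** *The family $(\|X_t\|)_{t\ge0}$ is bounded in probability.*

*Proof.* The variables $W_n=w\big(A((n+1)T)-A(nT)\big)$ are i.i.d. By (3) and Lemma 1,

$$
\|X_{(n+1)T}\|\le\tfrac12\|X_{nT}\|+e^{\kappa T}\zeta(nT)W_n .
$$

Iterate this, use (2) on the last interval, and bound $\zeta W$ by $\zeta^2+W^2$. For $nT\le t\le(n+1)T$ we obtain

$$
\|X_t\|\le C\sum_{j=0}^n2^{-j}\zeta\big((n-j)T\big)^2+C\sum_{j=0}^n2^{-j}W_{n-j}^2 .
$$

The first sum has expectation bounded in $n$. The second has the law of $\sum_{j=0}^n2^{-j}W_j^2$, so it suffices to show that this series converges almost surely.

By (b) and the subadditivity of $a\mapsto\log(1+a)$,

$$
\mathbb E\log(1+A(T))\le T+T\int\log(1+x^2)\,\nu(dx)<\infty .
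$$

Thus $\mathbb E\log^+W_0<\infty$. By Borel–Cantelli, almost surely $W_j^2\le(3/2)^j$ for all large $j$. $\square$

Let $\mathcal C$ be the set of bounded, measurable, $\|\cdot\|$-continuous functions on $D$. It is a vector lattice containing the constants. It contains the functions $\varphi\mapsto\arctan\varphi(u)$, so $\sigma(\mathcal C)=\mathcal D$.

**Lemma 3.** *$P_t\mathcal C\subset\mathcal C$ for every $t\ge0$.*

*Proof.* Let $Y,Y'$ be the solutions starting from $\varphi,\varphi'$. Put

$$
\delta(s)=\sup_{[-\alpha,s]}|Y-Y'|,\qquad G(s)=F(Y)(s-)-F(Y')(s-).
$$

Then $G$ is bounded and $|G|\le K\delta$, where $K$ is the Lipschitz constant of $f$.

Let $\tau$ be the first time at which $|\Delta L|>r$. On $[0,\tau)$ we have $\int_0^\cdot G\,dL=\int_0^\cdot G1_{[0,\tau]}\,dL^r$. Set $m(s)=\mathbb E[\delta(s)^2;\,s<\tau]$. By (2), BDG and Cauchy–Schwarz, for $s\le t$,

$$
m(s)\le C\|\varphi-\varphi'\|^2+C\,\mathbb E\int_0^{s\wedge\tau}G(u)^2\,du
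\le C\|\varphi-\varphi'\|^2+CK^2\int_0^sm(u)\,du,
$$

where $C$ depends on $r$ and $t$. The first inequality shows that $m$ is bounded, so Gronwall's lemma applies. It follows that

$$
\mathbb P(\delta(t)>\varepsilon)\le t\,\nu(|x|>r)+C_{r,t}\,\varepsilon^{-2}\|\varphi-\varphi'\|^2 .
$$

Let $\varphi'\to\varphi$ and then $r\to\infty$. We find that $\|Y'_t-Y_t\|\to0$ in probability. For $g\in\mathcal C$, bounded convergence along almost surely convergent subsequences gives $P_tg(\varphi')\to P_tg(\varphi)$. $\square$

**Proof of the Theorem.** Define a positive linear functional on $\mathcal C$ by

$$
\Lambda g=\operatorname{LIM}_t\,\mathbb E\,g(X_{\alpha+t}).
$$

Then $\Lambda1=1$. Lemma 3, the semigroup property and translation invariance give $\Lambda P_sg=\Lambda g$ for all $s\ge0$.

It suffices to show that $\Lambda g_j\to0$ whenever $g_j\in\mathcal C$ and $1\ge g_j\downarrow0$. Indeed, Daniell–Stone then represents $\Lambda$ by a unique probability measure $\pi$ on $\mathcal D$. The measure $\pi P_s$ also represents $\Lambda$, so $\pi P_s=\pi$.

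For $t\ge\alpha$ define $a^t\in D$ by $a^t(u)=A(t+u)-A(t)$. Its law does not depend on $t$. Apply Lemma 1 on $[t-\alpha,t]$ to the noise term of (1), and use $|v-u|\le w(|a^t(v)-a^t(u)|)$ for the drift term. This gives

$$
|X_t(v)-X_t(u)|\le\rho(t)\,w\big(|a^t(v)-a^t(u)|\big)\qquad(u,v\in[-\alpha,0]), \tag{5}
$$

where

$$
\rho(t)=(1+\kappa)\big(\|X_{t-\alpha}\|+\|X_t\|\big)+\zeta(t-\alpha).
$$

Fix $\varepsilon>0$. By Lemmas 1 and 2 there is an $R$ with $\mathbb P(\rho(t)>R)\le\varepsilon$ for all $t\ge\alpha$. By Arzelà–Ascoli,

$$
\mathcal K=\big\{y\in C(\mathbb R):\ |y(0)|\le R,\ \ |y(z)-y(z')|\le R\,w(|z-z'|)\text{ for all }z,z'\big\}
$$

is a compact metrizable space under locally uniform convergence. On the event $\{\rho(t)\le R\}$,

$$
X_t=y\circ a^t\quad\text{for some }y\in\mathcal K. \tag{6}
$$

To see this, take McShane's extension [11],

$$
y(z)=\inf_{-\alpha\le u\le0}\big\{X_t(u)+R\,w(|z-a^t(u)|)\big\}.
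$$

It has modulus $Rw$ because $w$ is increasing and subadditive. By (5) it satisfies $y\circ a^t=X_t$, and in particular $|y(0)|=|X(t)|\le R$.

Finally, put

$$
\bar g_j(a)=\sup_{y\in\mathcal K}g_j(y\circ a),\qquad a\in D .
$$

Each $a\in D$ is bounded, so $y\mapsto g_j(y\circ a)$ is continuous on $\mathcal K$. The supremum may therefore be taken over a fixed countable dense set, which shows that $\bar g_j$ is measurable. By Dini's theorem, $\bar g_j(a)\downarrow0$ for every $a$. By (6),

$$
\mathbb E\,g_j(X_t)\le\varepsilon+\mathbb E\,\bar g_j(a^t)=\varepsilon+\mathbb E\,\bar g_j(a^\alpha)\qquad\text{for all }t\ge\alpha .
$$

Hence $\Lambda g_j\le\varepsilon+\mathbb E\,\bar g_j(a^\alpha)$, and the last term tends to $0$ by bounded convergence. As $\varepsilon$ was arbitrary, $\Lambda g_j\to0$. $\blacksquare$

## 4. Complements

These are not needed for the Theorem.

**Skorokhod tightness.** The tightness of $(X_t)_{t\ge\alpha}$ in the Skorokhod topology [13, Theorem 4.4] follows from (6). That topology is Polish, so there is a compact set $B$ with $\mathbb P(a^\alpha\in B)\ge1-\varepsilon$.

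The map $(y,a)\mapsto y\circ a$ is continuous for this topology. Indeed, suppose $y_n\to y$ locally uniformly and $a_n\circ\lambda_n\to a$ uniformly for time changes $\lambda_n$. Then $y_n\circ a_n\circ\lambda_n\to y\circ a$ uniformly. So the image of $\mathcal K\times B$ is compact, and it contains $X_t$ with probability at least $1-2\varepsilon$ for every $t\ge\alpha$.

**Locally Lipschitz coefficients** (compare [15]). The Theorem remains true if, in (c), $f$ is only Lipschitz on each ball.

The functionals $f_k(\varphi)=f((-k)\vee\varphi\wedge k)$ satisfy (c) with a common bound. The solution for $f_k$ solves (1) until it leaves $[-k,k]$. By (2) and Lemma 1, the probability that this happens by a fixed time tends to $0$ as $k\to\infty$, uniformly over initial segments in a ball.

These solutions therefore patch together to the unique solution of (1), and their transition kernels converge to $P_t$ in total variation, uniformly on balls. The semigroup property and Lemma 3 pass to the limit. The Lipschitz condition was used nowhere else.

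**An equation that is never Skorokhod–Feller.** Take $\alpha=3$, $\mu=-\delta_0$, $L(t)=t$ and

$$
f(\psi)=\sup_{-2\le u\le0}\min\{1,|\psi(u)|,|\psi(u-1)|\}.
$$

Conditions (a)–(c) hold, since the supremum of a càdlàg function over a sliding closed window is càdlàg. The segments $\varphi_n=1_{[-2,-1+1/n)}$ converge to $\varphi=1_{[-2,-1)}$ in the Skorokhod topology.

The solution from $\varphi$ vanishes on $[0,\infty)$. The solution $Y$ from $\varphi_n$ has $f(Y_s)=1$ for $0\le s\le1$. Since $f\ge0$, it satisfies $Y(t)\ge e^{-t}\min(t,1)$.

The function $g(\psi)=1\wedge|\psi(0)|$ is Skorokhod continuous, yet $P_tg$ is Skorokhod discontinuous at $\varphi$ for every $t>0$. So the proof above also covers equations for which the eventual Feller property used in [13] fails.
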